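# Moving Branes and Antibranes as Defects of Tachyon Condensation

Claude

*Autonomous unpublished manuscript*

**Abstract**

The Minahan–Zwiebach tachyon model has a known static brane-antibrane solution, with the branes at antipodal points of a circle. We construct solutions with any number of alternating branes and antibranes at arbitrary well-separated positions, on a circle or a non-compact line. Where the tachyon reaches its vacuum it is continued by reflection. We prove that the branes move under a nearest-neighbour force, which is given by a quadrature and behaves as $4e^{-d^2/4}$ at separation $d$. For branes released from rest on the line, the error is of second order in this force, up to powers of $d$. We also obtain the tachyon masses of the static solutions to all orders in $1/d$, and the exponentially long infall time of a pair up to a bounded additive error.

## 1 Introduction and setup

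According to Sen's conjectures, a kink of the tachyon on a non-BPS D-brane is a BPS D-brane of one lower dimension [1]. A single real tachyon should therefore describe a whole chain of branes and antibranes, including their motion. A convenient place to examine this is the Minahan–Zwiebach (MZ) model [2], a two-derivative truncation of boundary string field theory (BSFT) [3].

Hashimoto and Sakai [4] found a brane-antibrane solution of this model. They asked for a tachyon which approaches the same vacuum at both spatial infinities, but the static equation gave a periodic solution, with the branes at antipodal points of a circle. They estimated its interaction energy as $-d^{-n}e^{-d^2/4}$, leaving $n$ and the coefficient undetermined. They also obtained a variational upper bound on the mass squared of its unstable mode. The aim of this note is to remove the restrictions to a compact space and to antipodal positions, and to derive the resulting motion with controlled errors.

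Later work found equally spaced static arrays in Born–Infeld type actions [5, 6] and in BSFT [7]. Perturbations and approximate moduli dynamics of the Born–Infeld array were studied in [8], and a one-loop force in a non-Abelian model in [9]. For ordinary scalar fields, Manton's methods give the leading kink-antikink force, though not rigorously [10], and kinks with super-exponential tails were considered in [11]. The closest rigorous results are those of Jendrej, Kowalczyk and Lawrie [12] and of Jendrej and Lawrie [13], who reduce slowly moving kinks to particles with exponential interactions. They assume a smooth potential with finite nonzero mass at the vacua. The MZ model violates this, since its potential has a logarithmic singularity and its vacuum mass is infinite. Multi-solitons with Gaussian tails are known for the logarithmic Schrödinger equation [14], but they have distinct velocities and their motion is not driven by their interaction. We know of no earlier derivation of the motion of interacting branes in the MZ model.

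Our results are expressed through a function $A(d)$, defined for $d>\pi$ by

$$
A=e^{-T_0^2},\qquad d=\int_{-T_0}^{T_0}\frac{dT}{\sqrt{1-e^{T^2-T_0^2}}}. \tag{1.1}
$$

Release $N$ alternating branes and antibranes from rest at any well-separated points $a_1<\dots<a_N$ of the line. We show that the exact solution keeps the form of $N$ branes until the smallest gap $d$ shrinks to a constant $d_*$ depending only on $N$. Throughout this time the positions and suitably defined momenta obey

$$
P_i=E_0\dot a_i+O(\epsilon^2|\dot a|),\qquad
\dot P_i=A(a_{i+1}-a_i)-A(a_i-a_{i-1})+O(\epsilon^4). \tag{1.2}
$$

Here $E_0=2\sqrt\pi$ is the brane tension, a missing neighbour contributes no force, and

$$
\epsilon=d^{\,m}e^{-d^2/8} \tag{1.3}
$$

with a fixed integer $m$. Thus $\epsilon^4$ is $A(d)^2$ up to a power of $d$. We also give error bounds for the circle, for small initial velocities, and for small initial radiation.

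Two ingredients of the proof are borrowed. Gluing pieces of periodic solutions is the method of Carr and Pego and of Fusco and Hale for parabolic equations [15]. Collective coordinates with a corrected momentum are used in [12, 13]. What we add is an estimate of the nonlinearity which is uniform up to the singular vacuum, and a bound on the radiation which holds during the entire infall.

Section 2 constructs the solutions, and section 3 derives the force law. In section 4 we compute the tachyon masses of the static arrays. Section 5 treats the infall of a pair, and the final section contains a discussion. The appendices prove the technical estimates.

## 2 Brane-antibrane solutions

### 2.1 The action and its static solutions

In the normalization of [4] the action is

$$
S=-\int d^{p+2}x\;e^{-T^2}\left(1+\partial_\mu T\partial^\mu T\right).
$$

We consider flat parallel branes, so that $T$ depends only on $t$ and one coordinate $x$. In terms of the canonical field [2]

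$$
\phi=\mathcal K(T)\equiv\int_0^Te^{-s^2/2}ds,
$$

the equation of motion and the energy are

$$
\phi_{tt}-\phi_{xx}+V'(\phi)=0,\qquad E=\int dx\,\left(\phi_t^2+\phi_x^2+2V\right), \tag{2.1}
$$

where

$$
V=\tfrac12e^{-T^2},\qquad V'=-Te^{-T^2/2},\qquad V''=T^2-1,\qquad V'''=2Te^{T^2/2}.
$$

The vacua $T=\pm\infty$ lie at the finite values $\phi=\pm v$, with $v=\sqrt{\pi/2}$. Even a homogeneous rolling tachyon reaches them in finite time, so the evolution needs a rule there. We extend $V$ with period $2v$, which means that $T$ is reflected when it reaches $\pm\infty$. Wherever $T$ is finite it obeys the original equation. With this rule, bounded finite-energy data have a unique global solution with conserved energy (Appendix B.1).

Static solutions satisfy $\phi_x^2=2V-A$ with a constant $A$. For $A=0$ one has the BPS brane $T=x$, of energy $E_0$. For $0<A<1$, let $f(x;A)$ be the odd solution with

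$$
f_x(0)=q\equiv\sqrt{1-A}.
$$

This is the periodic solution of [4]. Its tachyon has amplitude $T_0$, and its zeros are a distance $d$ apart, as in (1.1).

Setting $T=T_0s$ and $y=T_0^2(1-s^2)$ gives

$$
d=\int_{-1}^1\frac{ds}{\sqrt{1-s^2}}\sqrt{\frac{y}{1-e^{-y}}}.
$$

This grows from $\pi$ to $\infty$, with positive derivative in $T_0$. Hence $A(d)$ is smooth and decreasing.

For large $d$ we write instead

$$
d=2T_0+\int_0^{T_0^2}\frac{k(y)\,dy}{\sqrt{T_0^2-y}},\qquad k(y)=(1-e^{-y})^{-1/2}-1 .
$$

The range $y>T_0^2/2$ contributes an exponentially small amount, as do its derivatives in $T_0$. In the remaining range we expand the square root. The Laplace transform of $k$ is $\sqrt\pi\,\Gamma(s)/\Gamma(s+\frac12)-1/s$, so its first two moments are $2\ln2$ and $\pi^2/6-2\ln^22$. This gives

$$
d=2T_0+\frac{2\ln2}{T_0}+\frac{\pi^2/12-\ln^22}{T_0^3}+O(T_0^{-5}),
$$

and the expansion may be differentiated. Inverting it,

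$$
A(d)=4e^{-d^2/4}\left(1+\frac{\pi^2}{3d^2}+O(d^{-4})\right), \tag{2.2}
$$

with $A'=-\frac d2A\,(1+O(d^{-4}))$ and $A''=O(d^2A)$. The difference $d-2T_0$ was taken to be exponentially small in [4]. It is in fact of order $1/T_0$, and it supplies the factor 4 in (2.2).

Let $E_0+U(d)$ be the energy between two consecutive zeros. The first integral gives

$$
E_0+U=Ad+4\int_0^{\mathcal K(T_0)}d\phi\,\sqrt{2V-A}.
$$

The last term has $A$-derivative $-d$ and tends to $E_0$ as $A\to0$. Therefore $U'=A$ exactly, and

$$
U(d)=-\int_d^\infty A(s)\,ds=-\frac8d\,e^{-d^2/4}\left(1+\frac{\pi^2/3-2}{d^2}+O(d^{-4})\right). \tag{2.3}
$$

The excess energy of the antipodal pair is $2U$. The power left open in [4] is thus $n=1$, and the coefficient is 16.

### 2.2 Branes at arbitrary positions

A static solution with finite $T$ and at least two zeros is periodic, with equally spaced zeros. Branes at any other positions must move. We first build a configuration which the moving solution will follow.

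Take points $a_1<\dots<a_N$ with charges $\sigma_i=(-1)^i$ and gaps $d_i=a_{i+1}-a_i$. On a circle $N$ is even and the indices are cyclic. On the line, the two outer half-lines count as gaps of infinite length, with $A=U=0$ and $f=\mathcal K$. If $x$ lies in the gap $d_j$ and its nearest brane is $a_n$, we set

$$
\Phi(x;a)=\sigma_nf\big(x-a_n;A(d_j)\big),\qquad \rho(x)=|x-a_n|. \tag{2.4}
$$

This is an exact static solution inside each gap, and its energy is exactly

$$
NE_0-W,\qquad W\equiv\sum_j|U(d_j)|.
$$

It fails to solve the static equation only because its slope jumps at the branes:

$$
r\equiv-\Phi_{xx}+V'(\Phi)=\sum_n\sigma_n(q_{n-1}-q_n)\,\delta(x-a_n),\qquad q_j=\sqrt{1-A(d_j)}. \tag{2.5}
$$

Let $q(x)$ equal $q_j$ in the gap $d_j$, and write $\partial_i=\partial/\partial a_i$. The approximate translation modes are

$$
z_i=\frac{\partial_i\Phi}{q(x)}.
$$

The division by $q$ makes $z_i$ continuous, with $z_i(a_n)=-\sigma_i\delta_{in}$. Both $\Phi$ and $z_i$ are then continuous and piecewise smooth in $(x,a)$. Their dependence on $a$ is $C^1$ in the $L^2$ norm and continuous in the $H^1$ norm. Inside each gap $z_i$ is annihilated by

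$$
\mathcal H=-\partial_x^2+V''(\Phi).
$$

### 2.3 Properties of the configuration

From now on $d=\min_jd_j\ge d_*$, where $d_*$ is large. The positive constants $C,c$, and those implied by $O(\cdot)$, depend only on $N$ and do not deteriorate when $d_*$ is increased. We write $X\asymp Y$ if $cY\le X\le CY$. The symbol $\preceq$ denotes an inequality up to a constant times a fixed power of the length of the gap in question. The $L^2$ product and norm are $\langle\,,\rangle$ and $\|\cdot\|$.

Appendix A shows that on the first half of a gap with parameter $A$,

$$
|\partial_x^j(f-\mathcal K)|,\quad |A\,\partial_x^l\partial_Af|,\quad|A^2\partial_A^2f|\;\preceq\;Ae^{x^2/2}\qquad(j\le2,\ l\le1), \tag{2.6}
$$

and, with no loss of powers,

$$
|A'\,\partial_Af|\le Ce^{-x^2/2}. \tag{2.7}
$$

Let $\kappa_i=-\sigma_ie^{-(x-a_i)^2/2}$ be the zero mode of an isolated brane. Consider the region where $a_n$ is the nearest brane. By (2.4) and (2.6), the difference $z_i-\delta_{in}\kappa_i$ and its first derivatives in $x$ and $a$ are $\preceq Ae^{\rho^2/2}$ there. They vanish on the outer half-lines.

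Since $Ae^{\rho^2}\le C$, a function of this size has squared norm $\preceq A$. Its overlap with $(1+\rho)e^{-\rho^2/2}$ is also $\preceq A$. The smallest gap dominates these bounds. Using $\int\kappa_i^2=\sqrt\pi$ and $\int\kappa_i\kappa_i'=0$, and fixing $m$ in (1.3) large enough, we obtain

$$
\begin{aligned}
\langle z_i,z_j\rangle&=\sqrt\pi\,\delta_{ij}+O(\epsilon^2),&\qquad\langle\partial_jz_i,z_k\rangle&=O(\epsilon^2),\\
\|z_i-\kappa_i\|&=O(\epsilon),&\|\partial_jz_i+\delta_{ij}\kappa_i'\|&=O(\epsilon).
\end{aligned} \tag{2.8}
$$

On a circle we sum $\kappa_i$ over its images, which does not affect (2.8).

The same pointwise bound at $\rho=0$ shows that the jumps of $\partial_xz_i$ are $O(\epsilon^2)$. Thus $\mathcal Hz_i$, like $r$, is a sum of delta functions of strength $O(\epsilon^2)$, and for any $g\in H^1$

$$
|\langle r,g\rangle|+|\langle\mathcal Hz_i,g\rangle|\le C\epsilon^2\|g\|_{H^1}. \tag{2.9}
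$$

Next we add a perturbation $g$ to $\Phi$. A Taylor expansion in $g$ is not available, because $g$ may exceed the distance from $\Phi$ to the vacuum. We use the exact remainders

$$
\begin{aligned}
B&=V(\Phi+g)-V(\Phi)-V'(\Phi)g,\qquad D=B+\tfrac12g^2,\\
\mathcal N&=V'(\Phi+g)-V'(\Phi)-V''(\Phi)g .
\end{aligned}
$$

Here $D\ge0$, since $V''\ge-1$. Suppose that $\|g\|_{H^1}$ is below a fixed small threshold and that $\langle g,z_i\rangle=0$ for all $i$. Appendix B proves that

$$
|\langle z_i,\mathcal N\rangle|\le C\int(g^2+D),\qquad
\int(g_x^2+g^2+2D)\le3\int(g_x^2+2B). \tag{2.10}
$$

The constants contain no power of $d$, although $V''(\Phi)$ is of order $d^2$ between the branes and is unbounded on the line. This will be essential in section 3.

### 2.4 Time-dependent solutions

We write an exact solution of (2.1) as

$$
\phi(t,x)=\Phi(x;a(t))+g(t,x),\qquad\langle g,z_i\rangle=0. \tag{2.11}
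$$

For small $g$, the Jacobian of these $N$ conditions with respect to $a$ is close to $-\sqrt\pi\,\delta_{ij}$. They therefore determine $C^1$ positions $a(t)$ for any solution close to the family (2.4). We measure the radiation by

$$
R=\int(g_t^2+g_x^2+2B).
$$

By (2.10), $R$ controls $\|g_t\|^2$, $\|g\|_{H^1}^2$ and $|\langle z_i,\mathcal N\rangle|$.

Differentiating (2.11) gives

$$
\phi_t=\sum_j\dot a_j\,qz_j+g_t,\qquad
\langle z_i,g_t\rangle=-\sum_j\dot a_j\langle\partial_jz_i,g\rangle=O(|\dot a|\,\|g\|). \tag{2.12}
$$

The gradient and potential energy of $\phi$ is exactly $NE_0-W+2\langle r,g\rangle+\int(g_x^2+2B)$. With $q=1+O(\epsilon^2)$, (2.8) and (2.9), the conserved quantity $\Delta=E-NE_0$ is therefore

$$
\Delta=\frac{E_0}2|\dot a|^2-W+R
+O\Big(|\dot a|^2(\epsilon^2+\|g\|)+\epsilon^2|\dot a|\,\|g_t\|+\epsilon^2\|g\|_{H^1}\Big). \tag{2.13}
$$

Absorbing the errors into the positive terms, we find

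$$
|\dot a|^2+R\le2(\Delta+W)+C\epsilon^4. \tag{2.14}
$$

Take any initial data of the form (2.11) with $d>d_*$, $\|g\|_{H^1}\le\eta$ and $\Delta\le\eta$. For small $\eta$ and large $d_*$, (2.14) keeps $\|g\|_{H^1}$ strictly below the threshold needed for (2.10) and (2.11). By continuity, **the decomposition (2.11) and the bound (2.14) hold until the first time $t_*\le\infty$ at which $d=d_*$.**

During this time every zero of $T$ lies within $O(R^{1/2})$ of some $a_i$, and $T$ changes sign across each of these neighbourhoods. The solution thus represents $N$ alternating branes and antibranes. For $N=2$ on the line it has $T\to+\infty$ at both ends, which is the boundary condition originally sought in [4].

## 3 Force between the branes

### 3.1 Equations of motion

Define

$$
F_i=\partial_iW=A(d_i)-A(d_{i-1}),\qquad\nu=\epsilon^2+|\dot a|^2,\qquad p_i=\langle z_i,\phi_t\rangle .
$$

By (2.8) and (2.12),

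$$
p_i=\sqrt\pi\,\dot a_i+O\big(|\dot a|(\epsilon^2+R^{1/2})\big). \tag{3.1}
$$

The field equation reads $\phi_{tt}=-r-\mathcal Hg-\mathcal N$. The regularity of $z_i$ noted in section 2.2 allows us to use it as a test function, so

$$
\dot p_i=-\langle z_i,r\rangle-\langle\mathcal Hz_i,g\rangle-\langle z_i,\mathcal N\rangle+\sum_j\dot a_j\langle\partial_jz_i,\phi_t\rangle .
$$

By (2.5) the first term is

$$
q_{i-1}-q_i=\tfrac12F_i+O(\epsilon^4).
$$

The second is $O(\epsilon^2R^{1/2})$ by (2.9), and the third is $O(R)$ by (2.10). By (2.8) and (2.12) the last is

$$
-\dot a_i\langle\kappa_i',g_t\rangle+O\big(\epsilon^2|\dot a|^2+\epsilon|\dot a|R^{1/2}\big).
$$

All the errors so far are $O(\nu^2+R)$, but the term $\dot a_i\langle\kappa_i',g_t\rangle$ is too large to discard. Put $\gamma_i=\langle\kappa_i',g\rangle$. Both $\gamma_i$ and $\dot\gamma_i$ are $O(R^{1/2})$, and

$$
\dot\gamma_i=\langle\kappa_i',g_t\rangle+O(|\dot a|R^{1/2}).
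$$

Using (3.1) to replace $\dot a_i$ by $p_i/\sqrt\pi$, we get

$$
\dot p_i+\frac{p_i\dot\gamma_i}{\sqrt\pi}=\frac12F_i+O(\nu^2+R).
$$

The unwanted term is now removed by an integrating factor. For the corrected momentum $P_i=2p_i\,e^{\gamma_i/\sqrt\pi}$ we obtain

$$
P_i=E_0\dot a_i+O\big(|\dot a|(\epsilon^2+R^{1/2})\big),\qquad
\dot P_i=F_i+O(\nu^2+R), \tag{3.2}
$$

where we used $F_i\gamma_i=O(\epsilon^2R^{1/2})$.

### 3.2 Size of the radiation

The bound (2.14) would allow a finite fraction of the released energy to be radiated. To improve it, consider the energy not carried by the particles,

$$
X=\Delta-\frac{|P|^2}{2E_0}+W.
$$

By (2.13) and (3.2), $X=R+O(\nu^2+\nu R^{1/2})$. Hence

$$
R\le2|X|+C\nu^2,\qquad|X|\le2R+C\nu^2. \tag{3.3}
$$

The leading terms cancel in the time derivative:

$$
\dot X=\Big(\dot a-\frac P{E_0}\Big)\cdot F-\frac P{E_0}\cdot(\dot P-F)=O\big(|\dot a|(\nu^2+|X|)\big).
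$$

Let $\ell(t)=\int_0^t|\dot a|\,dt'$ be the distance travelled. Gronwall's inequality gives

$$
|X(t)|\le e^{C\ell(t)}|X(0)|+C\int_0^te^{C(\ell(t)-\ell(s))}\,\nu(s)^2\,d\ell(s), \tag{3.4}
$$

and in particular

$$
R(t)\le Ce^{C\ell(t)}\Big(R(0)+\sup_{s\le t}\nu(s)^2\Big). \tag{3.5}
$$

Equations (3.2) and (3.5) hold for all the solutions of section 2.4, on the line and on the circle. The growth is governed by the distance travelled, and the exponentially long time does not enter. Over distances of order $d$, the factor $e^{C\ell}$ is negligible against the Gaussian in $\epsilon$.

### 3.3 Branes released from rest

For branes released from rest on the line, the factor $e^{C\ell}$ can be removed altogether. The initial data are $\phi=\Phi$ and $\phi_t=0$. Then $\dot a$, $P$, $R$ and $X$ vanish at $t=0$, and $\Delta=-W(0)$. Since $\epsilon^4\ll W$, (2.14) gives

$$
W(0)\le2W,\qquad|\dot a|^2+R\le3W,\qquad\nu\le C\epsilon^2.
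$$

Consider $Q=\sum_i(N-i)P_i$. The forces telescope, so by (3.2)

$$
\dot Q=\sum_{j=1}^{N-1}A(d_j)+O(W)\asymp d\,W.
$$

In the last step we used $A(d)\asymp d\,|U(d)|$ and took $d_*$ large. We also have

$$
|Q|\le CW^{1/2},\qquad\big|\partial_tW^{1/2}\big|\le Cd\,W^{1/2}|\dot a|\le C\dot Q.
$$

It follows that the increasing function $Y=Q+W(0)^{1/2}$ satisfies

$$
Y\asymp W^{1/2},\qquad\dot Y\asymp d\,Y^2.
$$

Since $Y$ is bounded before $t_*$, the time $t_*$ is finite.

Moreover,

$$
|\dot a|\le CY\le\frac C{d_*}\,\frac{\dot Y}{Y}.
$$

For large $d_*$ the exponential in (3.4) is therefore at most $Y(t)/Y(s)$, and $\dot\ell\le\dot Y/Y$. By (2.3), $\epsilon^4\asymp Y^4|\ln Y|^{2m+1}$. Thus

$$
|X(t)|\le C\,Y(t)\int_0^{Y(t)}y^2|\ln y|^{2m+1}dy\le C\epsilon(t)^4.
$$

With (3.3) we conclude that

$$
R(t)\le C\epsilon(t)^4,\qquad\|\phi-\Phi\|_{H^1}\le C\epsilon(t)^2\qquad(0\le t\le t_*). \tag{3.6}
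$$

Substituting this into (3.2) proves the force law (1.2). The constants are independent of the initial positions, however far apart or unevenly spaced these are.

## 4 Fluctuation analysis

We now place an even number $N$ of branes at equal spacing $d\ge d_*$ on a circle. Then $r=0$ and $\Phi$ is an exact static solution. The case $N=2$ is that of [4]. The masses squared of the scalar fluctuations are the eigenvalues of $\mathcal H=-\partial_x^2+T^2-1$. For smooth potentials it is known that each kink contributes one exponentially small eigenvalue [15]. The estimates above let us compute these eigenvalues in the MZ model.

Since $f_{xx}(0)=0$, the jump of $\partial_xz_j$ at $a_i$ is $\sigma_i\,\partial_j(q_i-q_{i-1})/q$. This gives the exact matrix elements

$$
M_{ij}\equiv\langle z_i,\mathcal Hz_j\rangle=\frac{A'}{2(1-A)}\left(2\delta_{ij}-\delta_{j,i+1}-\delta_{j,i-1}\right).
$$

The eigenvalues of $M$ are $2A'\sin^2(\pi k/N)/(1-A)$, for $k=0,\dots,N-1$.

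Write a general fluctuation as $\psi=\sum_ib_iz_i+g$, with $g$ orthogonal to the $z_i$. The small-$g$ limit of (2.10) is $\langle g,\mathcal Hg\rangle\ge\frac13\|g\|_{H^1}^2$. Bounding the cross term by (2.9), we find

$$
\langle\psi,\mathcal H\psi\rangle\ge b\cdot Mb-C\epsilon^4|b|^2+\tfrac16\|g\|^2,\qquad
\|\psi\|^2=\big(\sqrt\pi+O(\epsilon^2)\big)|b|^2+\|g\|^2.
$$

The min-max principle turns this into lower bounds on all the eigenvalues. Restricting to $g=0$ gives matching upper bounds on the lowest $N$. Therefore

$$
m_k^2=\frac{2A'(d)}{\sqrt\pi}\sin^2\frac{\pi k}N+O(\epsilon^4),\qquad k=0,\dots,N-1, \tag{4.1}
$$

and every other eigenvalue is at least $1/6$. The mode $k=0$ is the exactly massless translation mode, so there are precisely $N-1$ tachyons.

For the antipodal pair,

$$
m_1^2=-\frac{4d}{\sqrt\pi}\,e^{-d^2/4}\left(1+\frac{\pi^2}{3d^2}+O(d^{-4})\right).
$$

At leading order this is $-2T_0e^{-T_0^2}/\sqrt\pi$, which proves that the variational estimate of [4] is asymptotically exact. Equation (4.1) contains all its corrections in powers of $1/d$.

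## 5 Infall of a brane-antibrane pair

Let us release a pair from rest at separation $d_0>d_*$ on a circle of length $L$. The line is included as $L=\infty$. We require only that the pair is not extremely close to the antipodal equilibrium:

$$
L-2d_0\ge e^{-d_0^2/16}.
$$

By uniqueness the solution is reflection symmetric, so we may take $a_2=-a_1=d/2$. For $\Pi=(P_1-P_2)/2$, equation (3.2) becomes

$$
\Pi=-\frac{E_0}2\dot d\,\big(1+O(\epsilon^2+R^{1/2})\big),\qquad
\dot\Pi=F(d)+O(\epsilon^4+R), \tag{5.1}
$$

where $F(d)=A(d)-A(L-d)$. Here we used $\nu\le C\epsilon^2$, which follows from (2.14).

Put $\omega=1$ for $d\le d_0-1$, and $\omega=e^{-d_0^2/16}$ for $d_0-1<d\le d_0$. Since $-A'\ge A$,

$$
F(d)\ge\tfrac12A(d)\min(1,L-2d)\ge\tfrac12\,\omega A(d)\gg\epsilon^4 .
$$

In particular $\dot\Pi(0)>0$, and the branes begin to approach. As long as $\dot d\le0$, (3.3) and (3.4) give

$$
R\le C\epsilon(d)^4+C\int_d^{d_0}e^{C(s-d)}\epsilon(s)^4ds\le C\epsilon(d)^4 .
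$$

Then $\dot\Pi$ remains positive, and so $\dot d$ remains negative. The approach is therefore monotonic, and (3.6) holds all the way to $d_*$.

We can now use $d$ as the independent variable. Integrating (5.1),

$$
\frac{\Pi^2}{E_0}=I(d)+O\Big(\int_d^{d_0}\epsilon(s)^4ds\Big),\qquad I(d)\equiv\int_d^{d_0}F(s)\,ds .
$$

With $h=\min(d_0-d,1/d)$, the error is $O(\epsilon^4h)$, while $I\ge c\,\omega Ah$. Hence

$$
\frac{E_0}4\dot d^{\,2}=I(d)\left(1+O\Big(\frac{\epsilon^4}{\omega A}\Big)\right).
$$

The resulting error in the elapsed time is bounded by a constant times the integral of $\epsilon^4(\omega A)^{-3/2}h^{-1/2}$ over the separation. Now $\epsilon^4A^{-3/2}\le Cd^{4m}e^{-d^2/8}$. On the last unit interval this outweighs $\omega^{-3/2}=e^{3d_0^2/32}$, and the singularity of $h^{-1/2}$ is integrable. The integral is thus bounded uniformly in $d_0$ and $L$. The time at which the separation equals $d\in[d_*,d_0]$ is

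$$
t(d)=\frac{\sqrt{E_0}}2\int_d^{d_0}\frac{ds}{\sqrt{I(s)}}+O(1). \tag{5.2}
$$

On the line, $I(s)=|U(s)|-|U(d_0)|$. We substitute $w=\ln\big(U(s)/U(d_0)\big)$, which gives

$$
t_*=\frac12\sqrt{\frac{E_0}{|U(d_0)|}}\int_0^{w(d_*)}\frac{|U(s)|}{A(s)}\,\frac{dw}{\sqrt{e^w-1}}+O(1).
$$

The range $w>d_0^2/8$ contributes an exponentially small fraction. In the remaining range, (2.2) and (2.3) give

$$
\frac{|U(s)|}{A(s)}=\frac2{d_0}\left(1+\frac{2w-2}{d_0^2}+O\Big(\frac{1+w^2}{d_0^4}\Big)\right).
$$

The integrals of $1$ and $w$ against $(e^w-1)^{-1/2}$ over $(0,\infty)$ are $\pi$ and $2\pi\ln2$. We obtain

$$
t_*=\frac{\pi^{5/4}}{2\sqrt{d_0}}\;e^{d_0^2/8}\left(1+\frac{4\ln2-1-\pi^2/6}{d_0^2}+O(d_0^{-4})\right). \tag{5.3}
$$

The choice of $d_*$ affects only the bounded term in (5.2), so it does not appear in this expansion.

The uniformity in $d_0$ also yields a pair on the line which survives forever. We use a compactness argument of the kind employed in [13]. Run each of the above solutions backwards from $t_*$, and let $d_0\to\infty$. The energy bound makes the fields uniformly Hölder continuous, and the separations are uniformly Lipschitz. A subsequence therefore converges locally uniformly to a finite-energy solution on $t\ge0$.

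The bound $\|\phi-\Phi\|_{H^1}\le C\epsilon^2$ passes to the limit, and (5.2) becomes

$$
t=\frac{\sqrt{E_0}}2\int_{d_*}^{d(t)}\frac{ds}{\sqrt{|U(s)|}}+O(1)=\pi^{1/4}d^{-1/2}e^{d^2/8}\,(1+o(1)).
$$

Thus the brane and the antibrane recede for all positive time, with

$$
d(t)^2=8\ln t+2\ln\frac{8\ln t}{\pi}+o(1). \tag{5.4}
$$

For a vacuum of finite mass the corresponding separation grows as $\ln t$ [12]. Here it grows only as $\sqrt{\ln t}$.

## 6 Conclusion and discussion

We have shown that the Abelian MZ model describes any number of well-separated, alternating branes and antibranes, with no need for a compact direction or for equal spacing. The integration constant $A$ of the static solution is the force between moving branes, up to the errors in (1.2) and (3.2). The same function determines the tachyon masses (4.1) and the infall time (5.2).

The reflection rule at $T=\pm\infty$ is part of our definition of the evolution, and on the line we do not claim that $T$ stays finite far from the branes. For the pair on a circle, the rule is never used while $d\ge5L/12$. In that range $L-d\le1.4\,d$, so

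$$
v-|\Phi|\ge\frac cd\,e^{-0.245\,d^2},\qquad|g|\le Cd^{2m}e^{-d^2/4}.
$$

These non-antipodal solutions therefore have finite $T$ everywhere during that stage.

Our estimates stop at the separation $d_*$, and they do not describe the final collision. They also concern the two-derivative model only. With the full BSFT kinetic function, the static spacing shrinks as the amplitude grows [7], so the construction does not carry over directly. Closed string exchange is absent, and our results do not decide whether the Gaussian force comes from a stretched string, as suggested in [4]. Any such explanation would have to reproduce the coefficient and the corrections in (2.2).

## Appendix A. Estimates on the static profile

Let $0\le x\le d/2$. Since $|\partial_xT|\le1$, the profile $f$ has $0\le T\le x$. Hence $|V''|\le x^2+1$ between $f$ and $\mathcal K(x)$, and $|V'''(f)|\le2xe^{x^2/2}$.

Suppose that a function $y$ satisfies

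$$
y(0)=0,\qquad|y'(0)|\le b,\qquad|y''|\le(x^2+1)|y|+b\,e^{x^2/2}.
$$

The function $w=b\,(x+x^2/2)\,e^{x^2/2}$ has $w(0)=0$, $w'(0)=b$ and $w''\ge(x^2+1)w+be^{x^2/2}$. Comparing the integrated inequalities gives $|y|\le w$, $|y'|\le w'$ and $|y''|\le w''$.

This applies with $b=A$ to $y=f-\mathcal K$ and to $y=A\partial_Af$. The equation for $y=A^2\partial_A^2f$ has the source

$$
V'''(f)(A\partial_Af)^2\preceq A^2e^{3x^2/2}\preceq Ae^{x^2/2},
$$

so the comparison applies to it with $b\preceq A$. This proves (2.6).

For (2.7) take $y=-\partial_Af$, which has $y(0)=0$ and $y'(0)=1/(2q)$. Differentiating $x=\int_0^fd\phi/\sqrt{2V-A}$ in $A$ shows that $y>0$ on $(0,d/2)$. Thus

$$
y''=(T^2-1)y\le(x^2-1)y.
$$

The solution of $w''=(x^2-1)w$ with $w(0)=0$ and $w'(0)=1$ is $w=e^{-x^2/2}\int_0^xe^{s^2}ds$. The Wronskian shows that $y/w$ is non-increasing, so

$$
y\le\frac w{2q}\le\frac{Ce^{x^2/2}}{1+x}.
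$$

Finally, $|A'|\le Cd\,e^{-d^2/4}$, and $e^{x^2}/(1+x)\le Ce^{d^2/4}/d$ on $[0,d/2]$. Together these give (2.7).

## Appendix B. Treatment of the singular vacuum

Let $u(\phi)=\int_{|T|}^\infty e^{-s^2/2}ds$ be the distance from $\phi$ to the nearest vacuum. The standard Gaussian tail bounds give

$$
e^{-T^2/2}\le C(1+|T|)\,u,\qquad0\le-\frac{d(T^2)}{du}=2|T|e^{T^2/2}\le\frac2u. \tag{B.1}
$$

### B.1 The initial value problem

The extended $V'$ is bounded and continuous. By (B.1), its modulus of continuity is at most $Cs\ln(2+1/s)$. We write (2.1) in d'Alembert form, as a free wave minus half the integral of $V'(\phi)$ over the backward light cone.

For smooth approximations to $V'$, these integrals are uniformly Lipschitz on bounded time intervals. The Arzelà–Ascoli theorem then gives a global solution. It is unique by Osgood's lemma in the supremum norm, since $\int_0ds/(s\ln(2+1/s))$ diverges.

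The characteristic equations

$$
(\partial_t\mp\partial_x)(\phi_t\pm\phi_x)=-V'(\phi)
$$

show that $\phi_t$ and $\phi_x$ are continuous in time with values in $L^2_{\rm loc}$. They also give local energy conservation. Since $V\ge0$, the energy flux is bounded by the energy density, so the energy inside a backward light cone cannot increase. Time reversal then shows that $E$ is conserved. Likewise, the energy in $|x|>x_0+t$ is bounded by the initial energy in $|x|>x_0$. Hence $\phi_t$ and $\phi_x$ are continuous in $L^2$, which is the regularity used in sections 2 and 3.

### B.2 The nonlinear term

Since $V''=T^2-1$ is locally integrable,

$$
\mathcal N=\int_0^g\big[T^2(\Phi+s)-T^2(\Phi)\big]ds,\qquad D=\int_0^g(g-s)\,T^2(\Phi+s)\,ds .
$$

Write $T=T(\Phi)$, $u=u(\Phi)$ and $\lambda=|g|/u$. The ratio $\lambda$ may be arbitrarily large. For $|s|\le|g|\le v$ we have

$$
\big|u-|s|\big|\le u(\Phi+s)\le u+|s|.
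$$

By (B.1), $T^2$ changes by at most twice the change in $\ln u$. Therefore

$$
|\mathcal N|\le2u\int_0^\lambda\Big(\big|\ln|1-s|\big|+\ln(1+s)\Big)ds\le Cu\lambda\ln(1+\lambda).
$$

In the same way $T^2(\Phi+s)\ge T^2-2\ln(1+\lambda)$, which gives

$$
T^2g^2\le2D+2g^2\ln(1+\lambda).
$$

Combining these with the first inequality in (B.1),

$$
e^{-T^2/2}|\mathcal N|\le C(1+T^2)\,g^2\,\frac{\ln(1+\lambda)}\lambda\le C(g^2+D),
$$

because $\ln(1+\lambda)/\lambda$ and $\ln^2(1+\lambda)/\lambda$ are bounded.

We have $|f_x|\le e^{-T^2/2}$ and $|T|\le\rho$. Hence (2.7) implies $|z_i|\le Ce^{-T^2/2}$, and the first inequality in (2.10) follows.

### B.3 Positivity of the radiation energy

Fix a large number $\Lambda$. The function $\min(T^2,\Lambda^2)$ is uniformly continuous in $\phi$, and $|\Phi|=\mathcal K(\rho)+O(\epsilon)$ by (2.6). For large $d_*$ and small $\|g\|_{H^1}$, the integral formula for $D$ therefore gives

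$$
2D\ge\big(\min(\rho^2,\Lambda^2)-\tfrac14\big)g^2 .
$$

Choose a partition $\sum_{i=0}^N\chi_i^2=1$ with $|\chi_i'|\le C/\Lambda$. For $i\ge1$, let $\chi_i$ equal 1 on $|x-a_i|\le\Lambda/2$ and vanish for $|x-a_i|\ge\Lambda$. Then

$$
\int g_x^2\ge\sum_{i=0}^N\int\big(\partial_x(\chi_ig)\big)^2-\frac C{\Lambda^2}\|g\|^2 .
$$

On the support of $\chi_0$ the potential $\min(\rho^2,\Lambda^2)-1$ exceeds 2. On the support of each other $\chi_i$ it is the potential of the oscillator $-\partial_x^2+(x-a_i)^2-1$, whose spectrum is $0,2,4,\dots$ and whose ground state is $\kappa_i$. The overlap with this ground state is

$$
\langle\chi_ig,\kappa_i\rangle=\langle g,\chi_i\kappa_i-z_i\rangle .
$$

By (2.8) this is an arbitrarily small multiple of $\|g\|$ when $\Lambda$ and $d_*$ are large. Summing over $i$, we obtain

$$
\int(g_x^2+2B)=\int(g_x^2+2D-g^2)\ge\|g\|^2 .
$$

Since $\int(g_x^2+g^2+2D)=\int(g_x^2+2B)+2\|g\|^2$, the second inequality in (2.10) follows.

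## References

[1] A. Sen, "Tachyon dynamics in open string theory," hep-th/0410103, and references therein.

[2] J. A. Minahan and B. Zwiebach, "Effective tachyon dynamics in superstring theory," hep-th/0009246.

[3] D. Kutasov, M. Mariño and G. Moore, "Remarks on tachyon condensation in superstring field theory," hep-th/0010108.

[4] K. Hashimoto and N. Sakai, "Brane-antibrane as a defect of tachyon condensation," hep-th/0209232.

[5] C. Kim, Y. Kim and C. O. Lee, "Tachyon kinks," hep-th/0304180.

[6] P. Brax, J. Mourad and D. A. Steer, "Tachyon kinks on non BPS D-branes," hep-th/0304197.

[7] C. Kim, Y. Kim, O-K. Kwon and H.-U. Yee, "Tachyon kinks in boundary string field theory," hep-th/0601206.

[8] M. Hindmarsh and H. Li, "Perturbations and moduli space dynamics of tachyon kinks," arXiv:0711.0678.

[9] W.-H. Huang, "Brane-antibrane systems interaction under tachyon condensation," hep-th/0211127.

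[10] N. S. Manton, "An effective Lagrangian for solitons," Nucl. Phys. B150 (1979) 397; "Antikink-kink forces revisited," arXiv:2410.15412.

[11] P. Kumar, A. Khare and A. Saxena, "A model field theory with $(\psi\ln\psi)^2$ potential: Kinks with super-exponential profiles," arXiv:1908.04978.

[12] J. Jendrej, M. Kowalczyk and A. Lawrie, "Dynamics of strongly interacting kink-antikink pairs for scalar fields on a line," Duke Math. J. 171 (2022) 3643.

[13] J. Jendrej and A. Lawrie, "Dynamics of kink clusters for scalar fields in dimension 1+1," arXiv:2303.11297.

[14] G. Ferriere, "Existence of multi-solitons for the focusing logarithmic non-linear Schrödinger equation," Ann. Inst. H. Poincaré C 38 (2021) 841.

[15] J. Carr and R. L. Pego, "Metastable patterns in solutions of $u_t=\epsilon^2u_{xx}-f(u)$," Comm. Pure Appl. Math. 42 (1989) 523; G. Fusco and J. K. Hale, "Slow-motion manifolds, dormant instability, and singular perturbations," J. Dyn. Diff. Eq. 1 (1989) 75.
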